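# A ping-pong proof of the Chifan–Houdayer subalgebra theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M=M_1*_BM_2$ be a semifinite amalgamated free product over an amenable algebra $B$. Chifan and Houdayer proved that the relative commutant of a subalgebra with no amenable direct summand intertwines into $M_1$ or $M_2$. We give a short proof that uses no deformation, no spectral gap argument and no exactness assumption. It rests on one ping-pong lemma, applied twice.

## 1. Introduction

Throughout, $M=M_1*_BM_2$ is an amalgamated free product of von Neumann algebras with respect to faithful normal conditional expectations. We write $E:M\to B$ and $E_{M_i}:M\to M_i$ for the canonical expectations, and $e_i$ for the projection of $L^2(M)$ onto $L^2(M_i)$.

The amalgamated free product is *semifinite* if $M$ has a faithful normal trace $\operatorname{Tr}$ that is semifinite on $B$ and satisfies $\operatorname{Tr}\circ E=\operatorname{Tr}$. In that case, let $q\in M$ be a projection of finite trace and $P\subset qMq$ a von Neumann subalgebra. One writes $P\preceq_M M_i$ if there is no net of unitaries $u_n\in P$ such that
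$$E_{M_i}(y^*u_nx)\to0\ \text{ strongly, for all }x,y\in qM .$$
This is Popa's intertwining relation [Po1], as defined in [CH, §2.2], where sequences suffice by separability. See [HI, Theorem 4.3] for its equivalent formulations.

**Theorem A** (Chifan–Houdayer). *Let $M=M_1*_BM_2$ be a semifinite amalgamated free product with $B$ amenable. Let $q\in M$ be a nonzero projection of finite trace, and let $Q\subset qMq$ be a nonamenable von Neumann subalgebra. Then $Q'\cap qMq\preceq_M M_i$ for some $i\in\{1,2\}$.*

This is the main theorem of [CH] in its general form, Theorem 4.2, which is stated there for $Q$ with no amenable direct summand. Their Theorem 1.1 is the case of a finite trace and $q=1$. We do not revisit the applications that they deduce from it.

### Previous proofs

The proof in [CH] embeds $M$ in $M*_B(B\mathbin{\bar\otimes}L\mathbb F_2)$ and uses the malleable deformation of Ioana, Peterson and Popa [IPP]. It has two halves.

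1. Popa's spectral gap and transversality arguments [Po2] show that the deformation converges uniformly on the unit ball of $Q'\cap qMq$.
2. Uniform convergence is converted into intertwining. This requires a convexity argument, control of relative commutants, repeated doubling of the time parameter, and a word computation in the larger algebra.

Later treatments keep this structure. Versions of the second half appear in [PV, §5] and [BHR, Theorem 3.3]. Ioana [Io, Theorem 6.3] extended the tracial theorem to nonamenable $B$ and to commutants in ultrapowers. Houdayer and Ueda [HU, Theorem 4.4] treated type III algebras. The related results of [Pe1, Va] and the recent papers [Pe2, KW] also use deformations, some of them generated by derivations.

A second method is due to Ozawa [Oz1, Oz2] and builds on [AO]. It deduces amenability of a commutant from an estimate for the minimal tensor norm. It needs an exactness hypothesis to pass from a dense C\*-algebra to $M$. In particular, the relative biexactness theorems of Ding–Peterson [DP] and Toyosawa–Yang [TY] assume that $M_1$ and $M_2$ are weakly exact, so they do not give Theorem A in full.

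### What is new

We prove an Ozawa-type estimate directly, on all of $M$, with no assumption on $M_1$ or $M_2$.

**Theorem B.** *Let $M=M_1*_BM_2$ be any amalgamated free product with $B$ amenable. Let $(\xi_n)$ be a bounded family in $L^2(M)$ and $\omega$ an ultrafilter on its index set. Suppose that*

*(i) $\lim_\omega\|e_i(a\xi_nb)\|=0$ for all $a,b\in M$ and $i=1,2$;*

*(ii) the functionals $x\mapsto\lim_\omega\langle x\xi_n,\xi_n\rangle$ and $x\mapsto\lim_\omega\langle \xi_nx,\xi_n\rangle$ are normal on $M$.*

*Then, for all finite families $a_k,b_k\in M$,*
$$\lim_\omega\Big\|\sum_k a_k\xi_nb_k\Big\|\le\Big\|\sum_k a_k\otimes b_k^{\rm op}\Big\|_{\min}\ \lim_\omega\|\xi_n\| .$$

Theorem A follows by taking the $\xi_n$ to be unitaries that commute with $Q$.

The contribution of this paper is the ping-pong lemma of §3 and the resulting proof of Theorem B. Neither half of the deformation argument is used, and the finite and semifinite cases have the same proof. Apart from the construction of $L^2(M)$, the inputs are the textbook facts in §2, none of which concerns free products.

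The relations in the ping-pong lemma are those of Hasegawa's Bass–Serre tree C\*-algebra [Ha], though we use none of his results. The proof adapts two classical devices: the Wold decomposition, and the shift averaging that proves amenability of tail equivalence.

## 2. Notation and standard facts

Whenever $i$ and $j$ occur together, $\{i,j\}=\{1,2\}$. Put $M_i^\circ=M_i\cap\ker E$. A *reduced word* is a nonempty product of letters taken alternately from $M_1^\circ$ and $M_2^\circ$. The $*$-algebra $\mathcal M$ generated by $M_1\cup M_2$ is spanned by $B$ and the reduced words. All representations are unital.

Suppose that von Neumann algebras $A$ and $C$ have commuting normal representations on $H$, so that the algebraic tensor product $A\odot C$ acts on $H$. Call $\zeta\in H$ *tempered for $(A,C)$* if the functional $t\mapsto\langle t\zeta,\zeta\rangle$ is bounded for the minimal norm. This functional is positive, so an equivalent condition is
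$$\|t\zeta\|\le\|t\|_{\min}\|\zeta\|\qquad(t\in A\odot C).\tag{1}$$
The tempered vectors form a closed subspace invariant under $A$ and $C$.

We say that *$(A,C)$ is tempered on $H$* if every vector is tempered. In other words, the bimodule $H$ is weakly contained in the coarse bimodule. Replacing $A$ and $C$ by their images does not change this property, since the image of a normal representation is isomorphic to a direct summand.

We use three standard facts.

**(F1)** A von Neumann algebra $R\subset\mathbb B(H)$ is amenable (injective) if and only if $(R,R')$ is tempered on $H$. Amenability passes to normal images, to commutants, and to ranges of conditional expectations, normal or not. See [Co], [EL] and [BO, §§3.8, 9.3].

**(F2)** Let $N\subset A$ be a von Neumann subalgebra and $\phi:A\to N$ a completely positive map. Suppose that $\zeta$ is tempered for $(N,C)$ and that
$$\langle ac\zeta,\zeta\rangle=\langle\phi(a)c\zeta,\zeta\rangle\qquad(a\in A,\ c\in C).$$
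Then $\zeta$ is tempered for $(A,C)$, because $\phi\otimes\mathrm{id}$ is bounded for the minimal norms.

**(F3)** Let $D\subset\mathbb B(H)$ be a von Neumann algebra and $p\in D$ a projection such that $DpH$ is total in $H$. Then $T\mapsto Tp$ is a $*$-isomorphism of $D'$ onto the commutant of $pDp$ on $pH$.

## 3. The ping-pong lemma

**Lemma.** *Let $B$ be amenable. Let $M_1$ and $M_2$ act normally on a Hilbert space $H$, the two actions agreeing on $B$. Suppose that $H=H_1\oplus H_2$, where $H_1$ and $H_2$ are $B$-invariant and*
$$M_1^\circ H_2\subset H_1,\qquad M_2^\circ H_1\subset H_2 .$$
*Let $A\subset\mathbb B(H)$ be the von Neumann algebra generated by the two actions. Let $C\subset A'$ be a von Neumann algebra that preserves $H_1$ and $H_2$. If $(M_1,C)$ and $(M_2,C)$ are tempered on $H$, then so is $(A,C)$.*

*Proof.* We omit the representations from the notation. Let $p_i$ be the projection onto $H_i$, and put
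$$W_i=\{\zeta\in H: M_i\zeta\subset H_i\}=(M_iH_j)^\perp .$$
This is a closed subspace of $H_i$, invariant under $M_i$ and $C$. Let $w_i$ be the projection onto it. Note that a reduced word beginning in $M_k^\circ$ and ending in $M_j^\circ$ maps $H_i$ into $H_k$.

*The part generated by $W_1$ and $W_2$.* If a reduced word $a$ begins and ends in $M_j^\circ$, then $aW_i\subset H_j$, so $w_iaw_i=0$. Since $w_i$ commutes with $M_i$, the same holds for every reduced word containing a letter of $M_j^\circ$. As $M_iw_i$ is weakly closed, it follows that
$$w_iAw_i=M_iw_i .$$
The algebra $M_iw_i$ is isomorphic to a direct summand of $M_i$. Hence there is a completely positive map $\phi:A\to M_i$ with $w_iaw_i=\phi(a)w_i$. By (F2), every vector of $W_i$ is tempered for $(A,C)$. So is every vector of
$$V=\overline{\operatorname{span}}\,(AW_1\cup AW_2).$$

The space $V$ is the closed span of the spaces $W_i$ and $aW_i$, where $i=1,2$ and $a$ is a reduced word ending in $M_j^\circ$. Each of these spaces lies in $H_1$ or in $H_2$. Thus $V$ is invariant under $p_1$ and $p_2$, as well as under $A$ and $C$. Restricting everything to $V^\perp$, we may assume that $W_1=W_2=0$.

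*The remaining part.* Now $M_iH_j$ is total in $H$. Let $D_i=(M_i\cup\{p_1,p_2\})''$ and $R=D_1'\cap D_2'$. Then $C\subset R$ and $A\subset R'$, so by (F1) it suffices to show that $R$ is amenable.

For $x\in M_i$ we have $p_jxp_j=E(x)p_j$, and therefore $p_jD_ip_j=Bp_j$. By (F3), for each $T\in B'$ there is a unique $\theta_i(T)\in D_i'$ such that
$$\theta_i(T)p_j=p_jTp_j .$$
The map $\theta_i:B'\to D_i'\subset B'$ is normal, unital and completely positive, and it is the identity on $D_i'$.

The fixed points of $\theta=\theta_1\theta_2$ are exactly the elements of $R$. Clearly $\theta$ fixes $R$. Conversely, suppose that $T=\theta_1(S)$ with $S=\theta_2(T)$. Both operators commute with $p_1$ and $p_2$, so $Tp_2=Sp_2$ and $Sp_1=Tp_1$. Hence $T=S\in D_1'\cap D_2'$.

Let $\Theta$ be a point-ultraweak cluster point of the averages $\frac1n\sum_{k=1}^n\theta^k$. Since $\theta$ is normal, $\theta\Theta=\Theta$. So $\Theta$ is a conditional expectation of $B'$ onto $R$. Since $B'$ is amenable, so is $R$. $\square$

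## 4. Proof of Theorem B

Recall the decomposition
$$L^2(M)=L^2(B)\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne i_2\ne\cdots\ne i_n}X_{i_1}\otimes_B\cdots\otimes_BX_{i_n},\qquad X_i=L^2(M_i)\ominus L^2(B),$$
on which $M_1$ and $M_2$ act on the left and on the right by multiplication of words (see [Ue]). Let $L_i$ be the sum of the terms with $i_1=i$, and let $p_i$ be the projection onto $L_i$. Let $e=e_1\vee e_2$ be the projection onto the words of length at most one. The following properties can be read off from the decomposition.

**(W1)** Each $p_i$ commutes with $e$ and with the left action of $B$, and $p_1+p_2=1$ on $\ker e$.

**(W2)** $M_i^\circ L^2(B)\subset L_i$ and $M_i^\circ L_j\subset L_i\cap\ker e$. The closed span of $M_iL_j$ contains $\ker e$.

**(W3)** For $y\in M_1\cup M_2$, we have $L_iy\subset L_i\oplus L^2(B)$. Moreover, $(p_i\zeta)y=p_i(\zeta y)$ whenever $e\zeta=0$.

The last identity says that multiplying a word of length at least two by one letter on the right does not change the type of its first letter.

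### Step 1. The estimate for single letters

Fix $i,k\in\{1,2\}$. Let $\zeta\in L_j$, $x\in M_i$ and $y\in M_k$. By (W2) and (W3), the vector $(x-E(x))\zeta y$ lies in $L_i$. Hence
$$\langle x\zeta y,\zeta\rangle=\langle E(x)\zeta y,\zeta\rangle .$$
Since $B$ is amenable, (F1) and (F2) show that $\zeta$ is tempered for $(M_i,M_k^{\rm op})$. By (W2), so is every vector of $\ker e$. Thus, as operators on $L^2(M)$,
$$\|t(1-e)\|\le\|t\|_{\min}\qquad(t\in M_i\odot M_k^{\rm op}).\tag{2}$$

### Step 2. A space to which the lemma applies

Let $\mathcal H$ be the Hilbert space ultrapower of $L^2(M)$ along $\omega$. Every bounded operator on $L^2(M)$ acts on $\mathcal H$ coordinatewise, and we keep the same symbol for it. This action preserves operator identities and norm inequalities, but it need not be normal.

For any representation of a von Neumann algebra $N$, call a vector $\eta$ *$N$-normal* if its vector functional is normal on $N$. Equivalently, $\|x_\alpha\eta\|\to0$ for every bounded net $x_\alpha$ that tends to $0$ strongly in $N$. These vectors form a closed subspace, invariant under $N$ and under the commutant of the representation.

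Let $G\subset\mathcal H$ be the closed subspace of vectors that are killed by $e$ and are normal for the left and right actions of both $M_1$ and $M_2$. Put
$$H=\{\eta\in\mathcal H:\ a\eta b\in G\text{ for all }a,b\in\mathcal M\}.$$
This is a closed $\mathcal M$-subbimodule of $\mathcal H$ contained in $G$. In particular, $M_1$ and $M_2$ act normally on $H$ on both sides. Applying (W3) one letter at a time gives
$$(p_i\eta)b=p_i(\eta b)\qquad(\eta\in H,\ b\in\mathcal M).\tag{3}$$

We claim that $p_1$ and $p_2$ preserve $H$. First we make three observations.

**(a)** *A left $B$-normal vector $\zeta\in p_j\mathcal H$ is left $M_i$-normal.* Indeed, $\langle x\zeta,\zeta\rangle=\langle E(x)\zeta,\zeta\rangle$ for $x\in M_i$, by (W2).

**(b)** *$p_iG\subset G$.* Let $\eta\in G$. By (W1), the vectors $p_1\eta$ and $p_2\eta$ are killed by $e$ and are left $B$-normal. They are right $M_k$-normal for $k=1,2$, because $\|(p_i\eta)y\|\le\|\eta y\|$ for $y\in M_k$, by (W3). Finally, for each $i$, the vector $p_j\eta$ is left $M_i$-normal by (a), and hence so is $p_i\eta=\eta-p_j\eta$.

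**(c)** *$M_i^\circ\,p_jG\subset p_iG$.* Let $x\in M_i^\circ$ and $\zeta\in p_jG\subset G$. By (W2), $x\zeta\in p_i\mathcal H\cap\ker e$. This vector inherits right normality and left $M_i$-normality from $\zeta$. In particular it is left $B$-normal, so it is left $M_j$-normal by (a) with the indices exchanged.

Now let $\eta\in H$ and $b\in\mathcal M$. If $a\in B$, then $a(p_i\eta)b=p_i(a\eta b)\in G$, by (3) and (b). If $a$ is a reduced word ending in $M_i^\circ$, then (3), (b) and repeated use of (c) give
$$a(p_j\eta)b=a\,p_j(\eta b)\in G,\qquad\text{and hence}\qquad a(p_i\eta)b=a\eta b-a(p_j\eta)b\in G .$$
This proves the claim.

### Step 3. Two applications of the lemma

Let $\mathcal L\subset\mathbb B(H)$ be the von Neumann algebra generated by the left actions of $M_1$ and $M_2$. Let $\mathcal R$ be the one generated by their right actions. By (W1) and (W2), the left actions and the spaces $H_i=p_iH$ are as in the lemma. By (3), $\mathcal R$ preserves $H_1$ and $H_2$.

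By (2), each pair $(M_i,M_k^{\rm op})$ is tempered on $H$. Take $C$ in the lemma to be the right action of $M_k$. We obtain that
$$(\mathcal L,M_k^{\rm op})\text{ is tempered on }H\qquad(k=1,2).$$

The canonical conjugation $J$ of $L^2(M)$ commutes with $e$ and exchanges the left and right actions. Its ultrapower therefore preserves $G$ and $H$. Conjugating the last statement by $J$ shows that
$$(M_k,\mathcal R)\text{ is tempered on }H\qquad(k=1,2).$$

Now take $C=\mathcal R$ in the lemma. It follows that $(\mathcal L,\mathcal R)$ is tempered on $H$.

### Step 4. Conclusion

Let $\xi=(\xi_n)_\omega\in\mathcal H$ and $K=\overline{\operatorname{span}}\,M\xi M$. By (i), $eK=0$. By (ii), both actions of $M$ on $K$ are normal. So $K\subset G$, and since $K$ is a bimodule, $K\subset H$.

By normality, the restrictions of $\mathcal L$ and $\mathcal R$ to $K$ are exactly the images of $M$ and $M^{\rm op}$. Hence $(M,M^{\rm op})$ is tempered on $K$. Inequality (1) for the vector $\xi$ is the assertion of Theorem B. $\square$

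## 5. Proof of Theorem A

Put $P=Q'\cap qMq$, and suppose that $P\not\preceq_M M_1$ and $P\not\preceq_M M_2$. We show that $Q$ is amenable.

It is standard that one net of unitaries $u_n\in P$ works for both algebras:
$$\|E_{M_i}(y^*u_nx)\|_2\to0\qquad(x,y\in qM,\ i=1,2).\tag{4}$$
For completeness, we recall Popa's convexity argument. For a fixed $i$, the net given by $P\not\preceq_MM_i$ satisfies (4). Indeed, for a projection $r\in B$ of finite trace,
$$\|E_{M_i}(y^*u_nx)\|_2\le\|E_{M_i}(y^*u_nx)r\|_2+\|y\|\,\|x(1-r)\|_2 .$$
The first term tends to $0$, and the second is arbitrarily small for suitable $r$.

The vectors $\delta_i(x)=x\otimes x^*\in L^2(M)\otimes_{M_i}L^2(M)$, for $x\in qM$, satisfy
$$\langle\delta_i(x),\delta_i(y)\rangle=\|E_{M_i}(y^*x)\|_2^2 .$$
The unitary group of $P$ acts unitarily on their closed span by $u\cdot\delta_i(x)=\delta_i(ux)$. In this representation the net above tends weakly to $0$, so there is no nonzero invariant vector. Hence the direct sum over $i=1,2$ has none either.

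For a finite set $F\subset qM$, put $d=\sum_{x\in F}\delta_1(x)\oplus\delta_2(x)$. The vector of least norm in the closed convex hull of the orbit of $d$ is invariant, so it is $0$. Consequently the nonnegative numbers
$$\langle u\cdot d,d\rangle=\sum_{i=1,2}\ \sum_{x,y\in F}\|E_{M_i}(y^*ux)\|_2^2$$
have infimum $0$. This gives (4).

Now apply Theorem B to $\xi_n=u_n\in L^2(M,\operatorname{Tr})$ and a cofinal ultrafilter. Condition (i) follows from (4), because $u_n=qu_nq$. Both functionals in (ii) equal $x\mapsto\operatorname{Tr}(qxq)$, which is normal. Since $u_n$ commutes with $Q$, we get
$$\Big\|\sum_k a_kb_k\Big\|_2=\lim_\omega\Big\|\sum_k a_ku_nb_k\Big\|_2\le\Big\|\sum_k a_k\otimes b_k^{\rm op}\Big\|_{\min}\|q\|_2\qquad(a_k,b_k\in Q).$$
Thus the cyclic vector $q\in L^2(Q)$ is tempered for $(Q,Q^{\rm op})$. So $(Q,Q')$ is tempered on $L^2(Q)$, and $Q$ is amenable by (F1). $\square$

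## 6. Two remarks

**Why exactness is not needed.** The conclusion of the lemma concerns the weak closure $A$, and the commuting algebra $C$ is arbitrary apart from the stated hypotheses. The lemma can therefore be applied to its own output. The two applications in Step 3 take the weak closure first on one side and then on the other. This replaces the use of local reflexivity or exactness in Ozawa's method.

**The geometric picture.** For amalgamated free products of groups, $H_1$ and $H_2$ correspond to the two halves of the compactified Bass–Serre tree on either side of the base edge. The space $V$ in the lemma is the part carried by the vertices, where the representation is induced from $M_1$ or $M_2$. Its complement is the part carried by the ends, where $\theta$ is the shift along rays.

## References

[AO] C. A. Akemann and P. A. Ostrand, *On a tensor product C\*-algebra associated with the free group on two generators*, J. Math. Soc. Japan 27 (1975), 589–599.

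[BHR] R. Boutonnet, C. Houdayer and S. Raum, *Amalgamated free product type III factors with at most one Cartan subalgebra*, Compos. Math. 150 (2014), 143–174.

[BO] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

[CH] I. Chifan and C. Houdayer, *Bass–Serre rigidity results in von Neumann algebras*, Duke Math. J. 153 (2010), 23–54; arXiv:0805.1566.

[Co] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976), 73–115.

[DP] C. Ding and J. Peterson, *Biexact von Neumann algebras*, arXiv:2309.10161.

[EL] E. G. Effros and E. C. Lance, *Tensor products of operator algebras*, Adv. Math. 25 (1977), 1–34.

[Ha] K. Hasegawa, *Bass–Serre trees of amalgamated free product C\*-algebras*, arXiv:1609.08837.

[HI] C. Houdayer and Y. Isono, *Unique prime factorization and bicentralizer problem for a class of type III factors*, Adv. Math. 305 (2017), 402–455.

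[HU] C. Houdayer and Y. Ueda, *Rigidity of free product von Neumann algebras*, Compos. Math. 152 (2016), 2461–2492.

[Io] A. Ioana, *Cartan subalgebras of amalgamated free product II₁ factors*, Ann. Sci. Éc. Norm. Supér. 48 (2015), 71–130.

[IPP] A. Ioana, J. Peterson and S. Popa, *Amalgamated free products of weakly rigid factors and calculation of their symmetry groups*, Acta Math. 200 (2008), 85–153.

[KW] M. Kumar and M. Wirth, *Coarse rigidity in von Neumann algebras via derivations*, arXiv:2609.26496.

[Oz1] N. Ozawa, *Solid von Neumann algebras*, Acta Math. 192 (2004), 111–117.

[Oz2] N. Ozawa, *A Kurosh-type theorem for type II₁ factors*, Int. Math. Res. Not. (2006), Art. ID 97560.

[Pe1] J. Peterson, *L²-rigidity in von Neumann algebras*, Invent. Math. 175 (2009), 417–433.

[Pe2] J. Peterson, *On ultraproduct approximations and property (T) factors*, arXiv:2605.16669.

[Po1] S. Popa, *Strong rigidity of II₁ factors arising from malleable actions of w-rigid groups, I*, Invent. Math. 165 (2006), 369–408.

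[Po2] S. Popa, *On the superrigidity of malleable actions with spectral gap*, J. Amer. Math. Soc. 21 (2008), 981–1000.

[PV] S. Popa and S. Vaes, *Group measure space decomposition of II₁ factors and W\*-superrigidity*, Invent. Math. 182 (2010), 371–417.

[TY] K. Toyosawa and Z. Yang, *On relative biexactness of amalgamated free product von Neumann algebras*, arXiv:2505.19508.

[Ue] Y. Ueda, *Amalgamated free product over Cartan subalgebra*, Pacific J. Math. 191 (1999), 359–392.

[Va] S. Vaes, *Normalizers inside amalgamated free product von Neumann algebras*, Publ. Res. Inst. Math. Sci. 50 (2014), 695–721.
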